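# Hamilton decompositions of regular digraphs: the exact threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a $d$-regular digraph on $n$ vertices, where $n$ is large and $d\ge n/2$. We prove that the edges of $G$ can be partitioned into Hamilton cycles, unless $d=n/2$ and $G$ is one specific digraph. The degree threshold for a Hamilton decomposition turns out to be exactly $\lfloor n/2\rfloor+1$, one more than for undirected graphs. This removes the error term from a theorem of Kühn and Osthus.

## 1. Introduction

A *Hamilton decomposition* of a graph or digraph is a partition of its edges into Hamilton cycles. Walecki constructed one for every complete graph of odd order, and Tillson [14] showed that complete digraphs of order other than 4 and 6 have one. Nash-Williams conjectured that every $d$-regular graph on $n$ vertices with $d\ge\lfloor n/2\rfloor$ decomposes into Hamilton cycles and at most one perfect matching. Csaba, Kühn, Lo, Osthus and Treglown [4] proved this for large $n$.

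The same question arises for $d$-regular digraphs, in which all in- and outdegrees equal $d$. (Our digraphs have no loops and at most one edge in each direction between two vertices. Paths and cycles are consistently oriented.) Ghouila-Houri's theorem [8] provides one Hamilton cycle when $d\ge n/2$. In their work on Kelly's conjecture, Kühn and Osthus obtained a decomposition under an asymptotically optimal degree condition.

**Theorem 1.1** (Kühn and Osthus [10]). *For every $\varepsilon>0$ and all sufficiently large $n$, every $d$-regular digraph on $n$ vertices with $d\ge(1/2+\varepsilon)n$ has a Hamilton decomposition.*

Related results have since been proved for bipartite digraphs by Granet [9] and for multidigraphs by Pfenninger [13]. To our knowledge, the bound in Theorem 1.1 has not been improved.

The undirected bound $\lfloor n/2\rfloor$ does not carry over. Take disjoint sets $A,B$ of size $d-1$ and two further vertices $x,y$. Let $D_{2d}$ consist of all edges from $A\cup\{x\}$ to $B\cup\{x\}$, all edges from $B\cup\{y\}$ to $A\cup\{y\}$, and the edges $xy$ and $yx$. (This is one of the two exceptions in the theorem of DeBiasio and Molla [6] on antidirected Hamilton cycles.) To obtain $D_{2d+1}$, add a vertex $z$ with all edges from $B\cup\{y\}$ to $z$ and from $z$ to $A\cup\{y\}$. Then fix $a\in A$ and $b\in B$, and delete $ya$, $by$ and a perfect matching from $B\setminus\{b\}$ to $A\setminus\{a\}$.

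Both digraphs are $d$-regular. In both, $xy$ is the only edge starting in $A\cup\{x\}$ which does not end in $B\cup\{x\}$, and $yx$ is the only edge ending in $B\cup\{x\}$ which does not start in $A\cup\{x\}$. These two sets have equal size, so a Hamilton cycle through $xy$ would also contain $yx$. Hence $D_n$ has no Hamilton decomposition. Our main result says that there is no other obstruction when $d\ge n/2$.

**Theorem 1.2.** *There is an integer $n_0$ such that every $d$-regular digraph $G$ on $n\ge n_0$ vertices with $d\ge n/2$ has a Hamilton decomposition, unless $n=2d$ and $G\cong D_{2d}$.*

So for every large $n$, odd or even, the condition $d\ge\lfloor n/2\rfloor+1$ is sufficient and cannot be weakened. We do not classify the exceptions with $d=(n-1)/2$. It would also be interesting to obtain exact versions of the results in [11] on packing Hamilton cycles in digraphs which need not be regular.

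## 2. Proof sketch

We follow the strategy which DeBiasio, Kühn, Molla, Osthus and Taylor [5] used to find a single Hamilton cycle of arbitrary orientation. They showed that $G$ is either a robust outexpander, or has a partition $A,B,S,T$ in which nearly all edges go from $A\cup S$ to $B\cup S$ or from $B\cup T$ to $A\cup T$. In the second case they covered the atypical vertices in a balanced way and completed the cycle in the almost complete remainder. Robust outexpanders are dealt with in [10]. So our task is to carry out the second step $d$ times at once, using every edge.

We regard the two dense parts as bipartite graphs, called blocks, as do Lo, Patel and Yıldız [12]. We first distribute all atypical edges among $d$ sparse linear forests, each of which is balanced and connects the two blocks. These play the role of the exceptional covers in [5] and the exceptional systems in [4]. The digraph $D_{2d}$ appears at this point.

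Distributing the edges of a block among the forests amounts to completing a sparse partial Latin square, subject to each symbol inducing a single cycle. We construct switches which merge two cycles of one symbol without changing the number of cycles of any other. We then complete the square so that every cycle is attached to a switch. Merging cycles by exchanges between two or three factors goes back to [10]; our switches combine two such exchanges so that their side effects cancel. The completion adapts the boosting and cover-down steps of iterative absorption (see [1, 2]).

Sections 3 and 4 contain notation and tools. The result on Latin squares is proved in Section 5 and applied to the extremal case in Section 6.

## 3. Notation

Each vertex $v$ of a digraph has two *sides*, its *row* $v^+$ and its *column* $v^-$. We view an edge $uv$ as joining $u^+$ to $v^-$. A *linear forest* is a spanning subdigraph whose components are paths, possibly single vertices. A side is *free* in a linear forest if no edge of the forest meets it.

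Tripartite graphs have classes $X,Y,C$, whose elements are called rows, columns and colours. Such a graph $\Gamma$ is *divisible* if each vertex has equally many neighbours in the two other classes. We write $\hat\delta(\Gamma)$ for the least number of neighbours of a vertex in a class other than its own. A *packing* is a set of edge-disjoint triangles. A *decomposition* is a packing which covers every edge.

In a hierarchy $a\ll b$, the constant $a$ is sufficiently small in terms of $b$. Constants implicit in $O(\cdot)$ are absolute. We omit floors and ceilings where they do not matter.

## 4. Tools

### 4.1. Matchings and triangle decompositions

By Hall's theorem, a bipartite graph with two classes of size $s$ and minimum degree at least $s/2$ has a perfect matching. We will use this fact and Chernoff's bound freely. The next result relies on work of Bowditch and Dukes [3].

**Theorem 4.1** (Barber, Kühn, Lo, Osthus and Taylor [2]). *Let $h$ be sufficiently large. Every divisible tripartite graph $\Gamma$ with three classes of size $h$ and $\hat\delta(\Gamma)\ge0.98h$ has a decomposition.*

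We also need the following special case of the main result of [7].

**Theorem 4.2** (Ehard, Glock and Joos [7]). *Let $1/\Delta\ll\xi$. Let $H$ be a 3-uniform hypergraph with maximum degree at most $\Delta$ and at most $\Delta^4$ edges, in which any two vertices lie in at most one edge. Let $\mathcal F$ be a family of at most $\Delta^4$ subsets of $E(H)$, each of size at least $\Delta^{3/2}$. Then $H$ has a matching containing at least $(1-\xi)|F|/\Delta$ edges of each $F\in\mathcal F$.*

### 4.2. Robust expanders

A digraph on $n$ vertices is a *robust $(\nu,\tau)$-outexpander* if, for every vertex set $Z$ with $\tau n\le|Z|\le(1-\tau)n$, at least $|Z|+\nu n$ vertices have at least $\nu n$ inneighbours in $Z$.

**Theorem 4.3** ([10]). *Let $1/n\ll\nu\le\tau\ll1$. Every $d$-regular robust $(\nu,\tau)$-outexpander on $n$ vertices with $d\ge n/2$ has a Hamilton decomposition.*

### 4.3. Structure

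A digraph on $n$ vertices is *$\varepsilon$-extremal* if it has a vertex partition $A,B,S,T$ with $\big||A|-|B|\big|\le1$, $\big||S|-|T|\big|\le1$ and fewer than $\varepsilon n^2$ edges from $A\cup S$ to $A\cup T$.

**Lemma 4.4** ([5]). *Let $1/n\ll\nu\ll\tau,\varepsilon<1$. A digraph on $n$ vertices whose in- and outdegrees are all at least $n/2$ is $\varepsilon$-extremal or is a robust $(\nu,\tau)$-outexpander.*

Let $G$ be $d$-regular, and partition its rows into $X_1,X_2$ and its columns into $Y_1,Y_2$. We call $X_i\cup Y_i$ *block $i$*. Edges between $X_1$ and $Y_2$ have *sign* $+1$, and edges between $X_2$ and $Y_1$ have sign $-1$. These are the *cross edges*. All other edges are *neutral* and have sign $0$.

Let $m_+$ and $m_-$ be the numbers of positive and negative edges. Put $m:=m_++m_-$ and $r:=|X_1|-|Y_1|$. Counting the edges at $X_1$ and at $Y_1$ gives
$$m_+-m_-=rd.\tag{1}$$

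**Proposition 4.5.** *Let $1/n\ll\varepsilon\ll1$, and let $G$ be an $(\varepsilon/20)$-extremal $d$-regular digraph on $n\le2d$ vertices. Then the blocks can be chosen so that:*

- (P1) *$d$ and all $|X_i|,|Y_i|$ are within $\varepsilon n$ of $n/2$, and $r\ge0$;*
- (P2) *$m\le\varepsilon n^2$;*
- (P3) *every side meets at most $d/2$ cross edges.*

*Proof.* Let $\varepsilon':=\varepsilon/20$. Start with $X_1$ the rows of $A\cup S$ and $Y_1$ the columns of $B\cup S$. By (1), $m\le3\varepsilon'n^2$. While some side violates (P3), move it to the other block. Each move decreases $m$.

As long as all four sets have size at least $n/4$, counting neutral edges shows that each has size at least $d-12\varepsilon'n$. A move changes sizes by at most one, so this bound holds throughout. Since $d\ge n/2$, it implies (P1), after exchanging the names of the blocks if necessary. ∎

## 5. Cyclic triangle decompositions

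Let $\Gamma$ be a divisible tripartite graph. For each colour $c$, let $X_c$ and $Y_c$ be its neighbourhoods in $X$ and $Y$, and suppose that a bijection $\mu_c:Y_c\to X_c$ is given. A packing defines a digraph $\Pi_c$ on $X_c$, with an edge from $x$ to $\mu_c(y)$ for each of its triangles $xyc$. Here we allow loops and count them as cycles. Each $\Pi_c$ is a disjoint union of paths and cycles. A decomposition is *cyclic* if every $\Pi_c$ is a single cycle. This section is devoted to the following lemma.

**Lemma 5.1.** *Let $1/N\ll\alpha,\rho$ and $\rho\ll1$. Let $\Gamma$ and the $\mu_c$ be as above, where all classes have size at most $N$ and $\hat\delta(\Gamma)\ge(1-\rho)N$. Suppose that each edge $xy$ between a row and a column lies in at least $\alpha N$ triangles $xyc$ with $\mu_c(y)\ne x$. Then $\Gamma$ has a cyclic decomposition.*

Throughout the section, fix constants with $\rho\ll q\ll\eta\ll1$ and $1/N\ll1/L\ll\alpha,\rho$, where $L$ is an integer. Put $h:=\eta N$. We call the edges $yc$ and $\mu_c(y)c$ *twins*.

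### 5.1. Reserving a subgraph

We first set aside the edges which will be covered last.

**Proposition 5.2.** *There are a set $U$ with $h$ vertices in each class, and a subgraph $Q\subseteq\Gamma$ all of whose edges meet $U$, such that:*

- (Q1) *$Q$ contains no pair of twins. Both $Q$ and the graph $Q^*$ formed by the twins of its edges have maximum degree at most $3h$.*
- (Q2) *The numbers of $Q$-neighbours of any vertex in the two other classes differ by at most $N^{2/3}$.*
- (Q3) *Each $v\in U$ has at least $0.99h$ $Q$-neighbours in each other class of $U$, and at most $3qN$ outside $U$. Each $v\notin U$ has at least $0.99qh$ $Q$-neighbours in each other class.*
- (Q4) *The ends of any edge of $\Gamma$ have at least $\alpha q^2h/10$ common $Q$-neighbours in $U$.*
- (Q5) *Any two vertices outside $U$ have at most $3q^2h$ common $Q$-neighbours.*
- (Q6) *If $vw\in Q$ and $v\notin U$, then all but at most $qh/100$ of the $Q$-neighbours of $v$ in the third class are $Q$-neighbours of $w$.*

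*Proof.* By a random choice, we find $h$ colours such that each row–column edge $xy$ lies in at least $\alpha h/2$ triangles $xyc$ with $c$ chosen and $\mu_c(y)\neq x$. Next select every row and column independently with probability $2\eta$. With high probability, at least $3h/2$ of each are selected, and for each colour $c$ at most $5\eta h$ pairs $y,\mu_c(y)$ are both selected.

Counting these pairs over the chosen colours, at most $10\sqrt\eta h$ rows and columns lie in more than $\sqrt\eta h$ of them. Discard these. Let $U$ consist of the chosen colours, $h$ remaining rows and $h$ remaining columns. Call an edge inside $U$ *spoilt* if it has a twin inside $U$. Each vertex meets at most $\sqrt\eta h$ spoilt edges.

Give weight $q/h$ to each triangle with at least two vertices in $U$. Give additional weight $(1-\sqrt\eta)/h$ to each triangle inside $U$ without spoilt edges. Let $\omega(e)$ be the total weight of the triangles containing $e$. Then
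$$\omega(e)\in\begin{cases}[(1-\eta)q,\ q]&\text{if $e$ has exactly one end in $U$,}\\ [q,\ q/\eta]&\text{if $e$ is spoilt,}\\ [1-4\sqrt\eta,\ 1-\sqrt\eta+q/\eta]&\text{for all other edges inside $U$,}\end{cases}$$
and $\omega(e)=0$ if $e$ misses $U$. So $\omega(e)+\omega(e')\le1$ for twins $e,e'$. Put each edge $e$ into $Q$ with probability $\omega(e)$, in such a way that twins exclude each other and the choices are otherwise independent.

Call a row–column edge $xy$ *heavy* if $\mu_c(y)=x$ for at least $\sqrt N$ colours. Each vertex meets at most $\sqrt N$ heavy edges. Delete all of them from $Q$.

After splitting by vertex class, each quantity in (Q1)–(Q6) is a sum of independent indicators, so it suffices to check expectations. For (Q1), (Q3) and (Q5) use the displayed bounds. For (Q2), note that each triangle at a vertex contributes equally towards the two other classes. For (Q4), use the choice of colours in $U$ if the edge joins a row to a column; otherwise at least $h/2$ vertices of $U$ are joined to both ends by non-heavy edges.

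For (Q6), recall that $vw$ is not heavy. So for all but $2\sqrt\eta h$ vertices $z\in U$ in the third class, $wz$ is an edge which is not spoilt, not heavy and not the twin of $vz$. The expected number of exceptions is therefore at most $6\sqrt\eta qh$. ∎

Fix $U$ and $Q$. The *terminals* of a colour $c$ are the rows $x$ with $xc\in Q$. Each colour has between 2 and $3h$ terminals.

### 5.2. Switches

Write $[y,x]_a$ for the triangle on $\mu_a(y)$, $\mu_a^{-1}(x)$ and $a$. It gives an edge from $\mu_a(y)$ to $x$ in $\Pi_a$. A *switch for $c$ with roots $z_1,z_2\in X_c$* is a packing of 16 triangles of the following form, where $a,b,c$ are distinct.

| Colour | Moving triangles | Fixed triangles |
|---|---|---|
| $c$ | $x_1y_1c,\ x_2y_2c$ | $[y_1,z_1]_c,\ [y_2,z_2]_c$ |
| $a$ | $x_1y_2a,\ x_2y_3a,\ x_3y_4a,\ x_4y_5a$ | $[y_2,x_3]_a,\ [y_3,x_4]_a$ |
| $b$ | $x_1y_3b,\ x_2y_1b,\ x_3y_5b,\ x_4y_4b$ | $[y_3,x_3]_b,\ [y_1,x_4]_b$ |

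To *flip* the switch, exchange $x_1$ with $x_2$ and $x_3$ with $x_4$ in the moving triangles. The new triangles cover the same edges, and the effect is as follows.

- (S1) In $\Pi_c$ the switch gives the paths $x_i\to\mu_c(y_i)\to z_i$ for $i=1,2$. Flipping exchanges the successors of $x_1$ and $x_2$.
- (S2) In $\Pi_a$ it gives $x_1\to\mu_a(y_2)\to x_3\to\mu_a(y_4)$ and $x_2\to\mu_a(y_3)\to x_4\to\mu_a(y_5)$. Flipping only exchanges the interiors of these two paths. The same holds for the two paths in $\Pi_b$.

Let $t_1,\dots,t_s$ be the terminals of $c$. A *chain for $c$* is a sequence of $s-1$ switches for $c$. The first has roots $t_1,t_2$. For $i>1$, the roots of the $i$th are the row $x_1$ of the previous switch and $t_{i+1}$.

**Proposition 5.3.** *$\Gamma-Q$ has a packing $\mathcal S$, consisting of one chain for each colour, which covers at most $2\sqrt\eta N$ edges at each vertex and creates no cycle in any $\Pi_c$.*

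*Proof.* We construct the chains in turn, one switch at a time. Call a vertex *busy* if it meets at least $\sqrt\eta N$ covered edges. There are at most $3hN$ switches, so $O(\sqrt\eta N)$ vertices are ever busy.

A switch for $c$ with roots $z_1,z_2$ has three prescribed vertices, namely $c$ and the columns $\mu_c^{-1}(z_i)$. It has two prescribed edges, namely the twins of the $z_ic$. We choose it so that:

1. its other 46 edges and the twin of $x_1c$ are distinct uncovered edges of $\Gamma-Q-Q^*$, different from the prescribed edges;
2. none of the unprescribed ends of these 47 edges is busy;
3. no cycle is created.

By (Q1) and condition 1, the prescribed edges are available when needed. Each vertex is prescribed as the colour $c$, or as $\mu_c^{-1}(t_i)$ for a terminal $t_i$, at most $3h$ times. So by condition 2, no vertex meets more than $\sqrt\eta N+O(h)\le2\sqrt\eta N$ covered edges.

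To find the switch, choose the parameters $a,b,x_1,\dots,x_4,y_1,\dots,y_5$ independently and uniformly from their classes. Each unprescribed vertex is a parameter or the image of one under some $\mu^{\pm1}$. Call that parameter its *base*; a prescribed vertex is its own base. Given all parameters other than its base, an unprescribed vertex takes any one value with probability at most $2/N$.

Each of the 47 edges has an unprescribed end on whose base the other end does not depend. Hence the probability that some edge is undefined or unavailable, or that condition 2 fails, is $O(\sqrt\eta)$. No two of the edges between a given pair of classes have the same bases. So two edges coincide, or $a,b,c$ are not distinct, with probability $O(1/N)$.

Finally, consider the final vertices of the six paths in (S1) and (S2). A cycle arises only if the existing path starting at one of them ends at $x_1$ or $x_2$. These existing paths do not depend on $x_1,x_2$, so this also has probability $O(1/N)$. Thus a suitable switch exists. ∎

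### 5.3. Completing the packing

Let $\Gamma'$ consist of the edges of $\Gamma-Q$ not covered by $\mathcal S$. Every edge of $\Gamma'$ lies in at least $0.99N$ triangles of $\Gamma'$. We first correct the remaining irregularity by a weighting.

**Proposition 5.4.** *The triangles of $\Gamma'$ have weights $w\in[0,2/N]$ such that the triangles on each edge have total weight $1+o(1)$.*

*Proof.* Add isolated vertices so that all classes have size $N$. Given any weighting, let $\phi(e)$ be 1 minus the total weight on $e$ for $e\in\Gamma'$, and let $\phi$ vanish on non-edges. Write $\|\phi\|:=\max_e|\phi(e)|$.

By (Q2), the sums of $\phi$ from a vertex $v$ to the two other classes differ by at most $N^{2/3}$. Let $\phi(v)$ be their average, and let $\Phi:=\frac13\sum_e\phi(e)$. Then the values $\phi(v)$ in each class sum to $\Phi+O(N^{5/3})$. For every triple in $X\times Y\times C$, define
$$\psi(xyc):=\frac{\phi(xy)+\phi(xc)+\phi(yc)}{N}-\frac{\phi(x)+\phi(y)+\phi(c)}{N^2}+\frac{\Phi}{N^3}.$$
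Then $|\psi|\le7\|\phi\|/N$, and the sum of $\psi$ over the $N$ triples containing an edge $e$ is $\phi(e)+O(N^{-1/3})$. At most $0.01N$ of these triples are not triangles. So adding $\psi$ to the weights of the triangles leaves an error of at most $0.07\|\phi\|+O(N^{-1/3})$.

Start with all weights equal to $1/N$, so that $\|\phi\|\le0.01$, and apply this step $\lceil\log N\rceil$ times. The final error is $o(1)$, and each weight changes by less than $1/N$ in total. ∎

**Proposition 5.5.** *$\mathcal S$ extends to a decomposition of $\Gamma$ in which every cycle of every $\Pi_c$ contains a terminal of $c$.*

*Proof.* **Step 1: covering most of $\Gamma'$.** For each $c$, give each path of the current $\Pi_c$ an independent uniform label in $\{1,\dots,L\}$. For a triangle $xyc$ of $\Gamma'$, the row $x$ ends one of these paths and $\mu_c(y)$ starts one. If the label of the latter exceeds that of the former by exactly one, *keep* the triangle with probability $Nw(xyc)/2$, independently. Labels increase along kept triangles, so no packing of them creates a cycle.

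Put $\Delta_0:=N/(2L)$. With high probability, each edge lies in at most $(1+o(1))\Delta_0$ kept triangles. For an edge $xy$, this follows from independence between colours. For an edge $xc$, condition on the label of the path ending at $x$. The count is then $(1+o(1))\Delta_0$, unless this label is $L$, in which case it is zero. The same holds for an edge $yc$, with label 1 in place of $L$. Moreover, with high probability each vertex meets at most $2N/L$ of the exceptional edges of either kind. So each vertex $v$ lies in at least $(d_{\Gamma'}(v)/2-3N/L)\Delta_0$ kept triangles.

Apply Theorem 4.2 to the hypergraph of kept triangles on $E(\Gamma')$, taking for $\mathcal F$ the sets of kept triangles at the vertices of $\Gamma'$. We obtain a packing which leaves a graph $\Lambda\subseteq\Gamma'$ of maximum degree at most $8N/L$ uncovered.

**Step 2: covering $\Lambda$.** Extend each edge of $\Lambda$ in turn to a triangle, using a vertex of $U$ and two uncovered edges of $Q$. Avoid vertices which have already been chosen $N/\sqrt L$ times; there are at most $12N/\sqrt L$ of them. When the edge joins a row to a colour, also avoid the one column which would create a cycle. At most $3N/\sqrt L$ edges of $Q$ are used at each vertex, so (Q4) always leaves a choice.

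All edges outside $Q$ are now covered. Whenever a triangle $xyc$ has closed a cycle, or does so later, we have $xc\in Q$, so the cycle contains a terminal. It therefore suffices to find any decomposition of the divisible graph $Q'\subseteq Q$ of uncovered edges.

**Step 3: covering $Q'$.** For $v\notin U$, let $H_v$ be the subgraph of $Q'$ induced by the $Q'$-neighbours of $v$. This is a bipartite graph inside $U$ with two classes of equal size, at least $0.98qh$. By (Q6), each of its vertices has at most $qh/50$ non-neighbours in the opposite class. We find edge-disjoint perfect matchings of the $H_v$, one at a time.

Suppose that the earlier matchings use at most $qh/10$ edges of $H_v$ at each vertex. Then the rest of $H_v$ contains $qh/10$ edge-disjoint perfect matchings, and we choose one of them uniformly at random. If the supposition fails, we stop.

Fix $v$ and $z\in V(H_v)$. By (Q3), $z$ lies in at most $3qN$ earlier graphs $H_{v'}$. By (Q5), each of their matchings joins $z$ to a vertex of $H_v$ with conditional probability at most $30q$. Since $90q^2N\le qh/20$, comparison with a binomial variable shows that $v$ and $z$ stop the process with exponentially small probability. So all the matchings can be found.

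The matchings give triangles covering every edge of $Q'$ not inside $U$. What remains is a divisible graph on $U$ with $\hat\delta\ge0.99h-3N/\sqrt L-3qN\ge0.98h$. Theorem 4.1 decomposes it. ∎

### 5.4. Finding a cyclic decomposition

*Proof of Lemma 5.1.* Call a row *marked for $c$* if it is a terminal of $c$ or one of the rows $x_1,x_2$ of a switch for $c$. In the decomposition given by Proposition 5.5, every cycle of $\Pi_c$ contains a row marked for $c$.

Flipping a switch preserves this property. In (S1), each new cycle contains $x_1$ or $x_2$. In (S2), the exchanged rows are not marked for $a$, since their edges to $a$ lie in a switch for another colour, and likewise for $b$.

Among all decompositions obtainable by flips, take one which minimises the total number of cycles in the $\Pi_c$. In each switch for $c$, the rows $x_1,x_2$ lie on the same cycle of $\Pi_c$. Otherwise flipping would merge two cycles by (S1), and by (S2) it would not change the number of cycles in any other colour. The roots also lie on this cycle. Following the chain for $c$, we see that all rows marked for $c$ lie on one cycle. Hence $\Pi_c$ has only one cycle. ∎

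## 6. $G$ is extremal

In this section we prove the next lemma, which covers the case left by Theorem 4.3.

**Lemma 6.1.** *Let $1/n\ll\varepsilon\ll1$. Let $G\not\cong D_{2d}$ be a $d$-regular digraph on $n\le2d$ vertices, with blocks satisfying* (P1)–(P3). *Then $G$ has a Hamilton decomposition.*

Fix constants $\varepsilon\ll1/K\ll\gamma\ll\beta\ll1$. Let $S$ be the set of vertices with both sides in block 1, and $T$ the set with both sides in block 2. Let $A$ consist of those $v$ with $v^+\in X_1$ and $v^-\in Y_2$, and $B$ of those with $v^+\in X_2$ and $v^-\in Y_1$. Then $|A|-|B|=r\le m/d$. Put $t:=m/d+1\le3\varepsilon n$. We call $G$ *split* if $|A|+|B|<Kt$, and *mixed* otherwise.

We define a set $W$ of exceptional vertices. If $m\le\beta n$, let $W:=\emptyset$. Otherwise, let $W$ consist of all vertices which meet more than $\gamma n$ cross edges, together with $A\cup B$ if $G$ is split. Then $k:=|W|\le2Kt$, and $k\le2t/\gamma$ if $G$ is mixed. A *hub* is a side of a vertex in $W$. An edge is *inner* if both ends lie in $W$. It is *direct* if it is a cross edge with no end in $W$.

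A linear forest is *balanced* if the signs of its edges sum to $r$. Equivalently, each block contains equally many free rows and free columns. A component is a *link* if the column of its first vertex and the row of its last vertex lie in different blocks.

We will construct edge-disjoint balanced linear forests $F_1,\dots,F_d$, and we say that the edges of $F_c$ have *colour* $c$. Such forests form a *cross cover* if:

- (C1) all cross edges and all inner edges are coloured;
- (C2) each $F_c$ has at most $6t+2k$ edges, each vertex outside $W$ meets at most $\beta n$ coloured edges, and each hub meets at most $2d/3$;
- (C3) if $G$ is split, then each $F_c$ contains a link.

### 6.1. Finding a cross cover when $G$ has few cross edges, $m\le\beta n$

**Proposition 6.2.** *If $m\le\beta n$, then $G$ has a cross cover.*

*Proof.* By (1), $r=0$ and $m_+=m_-$. One block has at most $n/2\le d$ columns. There are no loops, so each vertex with both sides in this block sends out a cross edge. Hence there are at most $m$ such vertices. So $|A|+|B|\ge n/3$ and $G$ is mixed.

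A positive and a negative edge share no side, so they form a linear forest unless they form a 2-cycle. Pair up the positive and negative edges, avoiding 2-cycles, and give each pair its own colour. This yields a cross cover. Such a pairing exists unless the only cross edges are a positive edge $xy$ and its reverse.

In that case $x\in S$ and $y\in T$. Each of $X_1,X_2,Y_1,Y_2$ contains the whole neighbourhood of some side, so all four have size exactly $d$. The argument above now applies to both blocks and gives $S=\{x\}$ and $T=\{y\}$. Regularity forces $G\cong D_{2d}$, which we excluded. ∎

### 6.2. Finding a cross cover when $G$ has many cross edges, $m>\beta n$

When $G$ is split, direct edges join $S$ to $T$ or $T$ to $S$, so they can serve as links. The degree condition provides many of them.

**Proposition 6.3.** *If $G$ is split and $\beta n<m\le100d$, then there are at least $1.9d$ direct edges.*

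*Proof.* Here $k\le202K$. The sets $S':=S\setminus W$ and $T':=T\setminus W$ each have size at least $d-3\varepsilon n$, and $|S'|+|T'|\le2d-k$. Each vertex of $S'$ sends at least $d+1-|S'|$ edges out of $S'$, and similarly for $T'$. These two bounds sum to at least $k+2$. So at least $(k+2)(d-3\varepsilon n)$ edges leave $S'$ or $T'$, and at most $kd$ of them end in $W$. The others are direct. ∎

**Lemma 6.4.** *If $m>\beta n$, then $G$ has a cross cover.*

*Proof.* Note that $td\le2m/\beta$. A *node* is a hub or a vertex outside $W$, so each edge meets two nodes. A set of edges is *separated* if no two of them share a node. A separated set whose inner edges are vertex-disjoint forms a linear forest. All our colour classes will be of this kind. We will repeatedly use that all cross edges at a hub have the same sign.

**Step 1: the inner edges.** Let $j_0:=\lceil m/(100d)\rceil\ge t/101$. Greedily partition the inner edges into at most $4k$ sets of vertex-disjoint edges. Divide these into nonempty sets $I_1,\dots,I_\ell$ of size at most $j_0$, where
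$$\ell\le4k+k^2/j_0\le\sqrt\varepsilon n.$$
We extend each $I_c$ in turn, by uncoloured non-inner edges, to a balanced separated set $F_c$ of size at most $6t$. Altogether this step colours at most
$$6t\ell\le\gamma^2m\tag{2}$$
edges, and it colours none if $W=\emptyset$.

If $G$ is split, we first add a link with both endvertices outside $W$. If $m\le100d$, we add a direct edge, using Proposition 6.3 and (2). If $m>100d$, the vertices of $I_c$ meet at most $2j_0d\le m/25$ cross edges. So some uncoloured non-inner cross edge $f$ is vertex-disjoint from $I_c$. If $f$ is direct, we add it. Otherwise let $v$ be its end in $W$.

- If $v\in S\cup T$, we add $f$ and a neutral edge at the other side of $v$.
- If $v\in A\cup B$, we instead add a neutral edge at each side of $v$.

By (P3), these neutral edges can be chosen uncoloured and leading to new vertices outside $W$. The link remains a component of any separated extension.

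Whether or not $G$ is split, we now have a separated set of $j\le j_0+2$ edges with $(j-1)d\le2m/3$. (If $G$ is split and $m\le100d$, this holds because $j=2$ and $m\ge1.9d$.) Let $\sigma$ be the sum of their signs. They meet exactly $j+\sigma$ sides in $X_1\cup Y_2$ and $j-\sigma$ sides in $X_2\cup Y_1$.

If $\sigma<r$, we add $r-\sigma$ positive edges one by one. Before each addition, at most $j+r-1$ hubs in $X_1\cup Y_2$ are in use. By (1) and (P3), the number of positive edges avoiding them is at least
$$\frac{m+rd}{2}-\frac{(j+r-1)d}{2}=\frac{m-(j-1)d}{2}\ge\frac m6.$$
At most $\gamma^2m+12t\gamma n<m/6$ of these are inner, already coloured, or meet a vertex outside $W$ which is in use. So a suitable edge exists.

If $\sigma>r$, we add $\sigma-r$ negative edges. Now at most $j-r-1$ hubs in $X_2\cup Y_1$ are in use and $m_-=(m-rd)/2$, so the same bound applies. In either case the resulting set has at most $2j+r\le6t$ edges.

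**Step 2: the remaining cross edges.** Call the other $d':=d-\ell$ colours *late*. Let $E_+$ and $E_-$ be the sets of uncoloured positive and negative edges. Each of these edges meets at most one hub. Moreover, $|E_+|-|E_-|=rd'$ and $|E_+|\ge m/3$.

List $E_+$ so that the edges at each hub are consecutive, and assign the late colours to it cyclically. Do the same for $E_-$, starting with the same colour. Each late colour receives at most $2t$ edges, whose signs sum to $r$. By (P3), no colour occurs twice at a hub.

A *clash* is a pair of edges of one late colour sharing a vertex outside $W$. We remove clashes by exchanging the colours of two edges of equal sign. We first remove the clashes within $E_-$; during this phase let $E:=E_-$, and call only these edges *relevant*. We then remove all other clashes; now $E:=E_+$, and all edges of $E_+\cup E_-$ are relevant. In either phase put $p:=\lceil|E|/d'\rceil$. Each colour has at most $p$ edges in $E$ and at most $2p$ relevant edges.

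Suppose that $e\in E$ has colour $c$ and clashes with a relevant edge. It suffices to find $f\in E$ of another colour such that, after the exchange, neither $e$ nor $f$ shares a node with another relevant edge of its colour.

If $e$ meets a hub which has at least $d/10$ edges of $E$, take $f$ at this hub. The other end of $f$ rules out at most $4p$ choices, and the other end of $e$ rules out at most $\gamma n$. So a choice remains.

Otherwise, exclude the following edges of $E$:

- at most $(p-1)d/2$ which share a hub with an edge of colour $c$ other than $e$;
- at most $4p\gamma n$ which share a vertex outside $W$ with a relevant edge of colour $c$;
- at most $(p-1)d/10$ whose colour occurs on a different edge at the hub of $e$, if $e$ has one;
- at most $2p\gamma n$ whose colour occurs at an end of $e$ outside $W$.

The total is at most $0.6(p-1)d+6p\gamma n$. If $p\ge2$, this is less than $(p-1)d'<|E|$. If $p=1$, we are in the second phase, and $6\gamma n<\beta n/3\le|E|$. So $f$ exists. Repeating the exchange makes all colour classes separated, and completes the construction if $G$ is mixed.

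**Step 3: links in the late colours, when $G$ is split.** The late colours consist of non-inner cross edges. In such a colour, each direct edge is a link. The component of $v\in W$ is a link precisely when either $v\in S\cup T$ has degree one, or $v\in A\cup B$ has even degree.

Suppose that a late colour $c$ has no link. We will modify $F_c$ and one other late colour so that both have links. So we may assume that $F_c$ is unchanged since Step 2.

We first show that $F_c$ has an edge. Otherwise $A=B=\emptyset$, $m_+=m_-$ and $|E_+|<d'$. If $S$ or $T$ has size less than $d$, each of its vertices sends out at least two cross edges, so $m_+\ge1.9d$. If not, then $|S|=|T|=d$ and every side meets a cross edge. This gives $m_+\ge d$, and even $m_+\ge d-1+\gamma n/2$ if $W\ne\emptyset$. In all cases, (2) and the remark after it give $|E_+|\ge d$, a contradiction. Since $F_c$ has no direct edge, it therefore uses a hub.

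For a late colour $c'\ne c$, let $M(c')$ consist of the direct edges of $F_{c'}$, together with those edges of $F_c\cup F_{c'}$ whose hub is used by only one of the two colours. Let $\Sigma:=\sum_{c'}|M(c')|$.

Each direct edge of $E_+\cup E_-$ contributes 1 to $\Sigma$. A hub meeting $g$ edges of $E_+\cup E_-$ contributes $g$ if $F_c$ does not use it. Otherwise it contributes $d'-g\ge d/2-\ell\ge g-\ell$. Hence $\Sigma\ge m-\gamma^2m-2t\ell\ge0.9m$. If $m\le100d$, Proposition 6.3 also gives $\Sigma\ge1.9d-\gamma^2m+d/2-\ell$. Thus in all cases
$$\Sigma\ge2.3d\qquad\text{and}\qquad\Sigma\ge td/2.$$

The *charge* of an edge of $M(c')$ is its sign if it lies in $F_{c'}$, and minus its sign otherwise. Both colours are balanced, so the charges sum to zero. In particular $|M(c')|$ is even. Therefore the sets $M(c')$ of size at least four have total size at least $\Sigma-2d\ge\Sigma/10$.

An edge of $M(c')$ is *blocked* if it shares a vertex outside $W$ with an edge of the other of the two colours. The forest $F_c$ has at most $2t$ non-isolated vertices outside $W$. So, summed over $c'$, there are at most $4t\gamma n<\Sigma/1000$ blocked edges. Hence some $M:=M(c')$ of size at least four has fewer than $|M|/100$ blocked edges. It contains at least two unblocked edges of each charge.

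Call two edges of $M$ *partners* if they meet the same vertex of $W$. Each edge has at most one partner. Choose an unblocked $e\in M$, one with a partner if possible. Choose an unblocked $f\in M$ of opposite charge which is not the partner of $e$. Move each of $e,f$ to the other of the two colours. Both classes remain balanced and separated.

Since $e$ and $f$ are not partners, $F_c$ gains a direct edge or the parity of some degree in $W$ changes. So it now has a link. Also, some edge of $M\setminus\{e,f\}$ has no partner in this set: take the partner of $e$ if there is one, and any third unblocked edge otherwise. Either this is a direct edge of $F_{c'}$, or its end in $W$ has degrees of different parity in the new $F_{c'}$ and the old $F_c$. So the new $F_{c'}$ has a link too.

Repeating this gives (C3). Each late colour ends with at most $2k$ edges at hubs and at most $2t$ direct edges. Neutral edges were coloured only in Step 1, at most $\ell$ at each node. So (C1) and (C2) hold. ∎

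### 6.3. Finding an exceptional cover

Edge-disjoint balanced linear forests $F_1,\dots,F_d$ form an *exceptional cover* if:

- (EC1) every cross edge and every edge meeting $W$ is coloured;
- (EC2) each $F_c$ has at most $\beta^{1/3}n$ edges, and each vertex outside $W$ meets at most $\beta^{1/3}n$ coloured edges;
- (EC3) each $F_c$ contains a link;
- (EC4) for each uncoloured edge $uv$, there are at least $\beta n$ colours in which $u^+$ is free and $v$ starts a component which is not a link and does not end at $u$.

**Proposition 6.5.** *Every cross cover extends to an exceptional cover.*

*Proof.* We add only neutral edges, so all forests stay balanced.

Consider each hub in turn. Its uncoloured edges lead to distinct vertices outside $W$. Their number is at least $d/3$ and equals the number of colours in which the hub is free. Join such an edge to such a colour if its end outside $W$ is isolated in that colour. Throughout this process, each forest has at most $6t+4k$ edges and each vertex outside $W$ meets at most $2\beta n$ coloured edges. So the auxiliary bipartite graph has a perfect matching, and we colour the edges accordingly. This gives (EC1).

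If $G$ is split, all new endvertices lie in $S\cup T$, so links remain links. Also, whenever (EC2) holds, (EC4) holds for $v\in S\cup T$, because any colour in which $u$ and $v$ are isolated will do. This finishes the split case.

Now let $G$ be mixed and put $a:=|A|+|B|\ge Kt$. Then each forest has at most $a/1000$ edges. The sets $A':=A\setminus W$ and $B':=B\setminus W$ each have size at least $a/3$. Divide the colours into halves $C_1,C_2$, and let $g:=\lceil4\beta n\rceil$.

For each $v\in A'$ we add $2g$ paths from $v$ to $B'$, at most $g$ of which end at any one vertex. Each path receives a colour from $C_1$ in which all its vertices were isolated. The paths have the following form.

- If $|S|\ge n/4$, assign two vertices of $B'$ to each $v\in A'$, using no vertex more than five times. For each assigned pair $v,w$ we add $g$ paths $vzw$ with $z\in S\setminus W$.
- If $|S|<n/4$, then $|B'|\ge n/5$. For each $v\in A'$ we add $2g$ edges $vz$ with $z\in B'$.

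We choose the paths greedily. First pick a colour in which the prescribed vertices are isolated and which has received fewer than $\sqrt\beta a$ paths. Then pick $z$ so that it is isolated in this colour, the required edges exist and are uncoloured, and $z$ has been picked fewer than $\sqrt\beta n$ times. There are at most $9\beta an$ paths, so $O(\sqrt\beta n)$ colours and vertices reach their limit. All forest sizes and all coloured degrees outside $W$ remain $O(\sqrt\beta n)$. By (P1), each choice therefore excludes only $O(\sqrt\beta n)$ candidates, and the process succeeds.

In the same way, add paths from $B'$ to $A'$, using $T$ and $C_2$ in place of $S$ and $C_1$. Then (EC2) holds. Each forest still has an isolated vertex in $A'$, and this is a link.

Finally, let $uv$ be uncoloured with $v\in A'$. Then $u^+\in X_2$. The paths added in colours from $C_1$ use only edges of block 1, so $u^+$ is free in all but $2\beta n$ of these colours. The $2g$ paths starting at $v$ are components which are not links, and at least $g$ of them do not end at $u$. This leaves $g-2\beta n\ge\beta n$ colours as required in (EC4). The case $v\in B'$ is symmetric. ∎

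### 6.4. Finding a Hamilton decomposition

It remains to apply Lemma 5.1 to each block in turn.

*Proof of Lemma 6.1.* By Proposition 6.2, Lemma 6.4 and Proposition 6.5, there is an exceptional cover $F_1,\dots,F_d$. By (EC1), no hub is free in any colour.

For $i=1,2$, define a tripartite graph $\Gamma_i$ on the $d$ colours and the rows and columns of block $i$ other than hubs. A row and a column are adjacent if they are joined by an uncoloured edge of $G$. A side is adjacent to $c$ if it is free in $F_c$. Since $G$ is regular and the forests are balanced, $\Gamma_i$ is divisible. Put $N:=\lceil n/2+\varepsilon n\rceil$. By (P1), (EC1) and (EC2), all classes have size at most $N$ and $\hat\delta(\Gamma_i)\ge(1-3\beta^{1/3})N$.

Call a bijection $\mu_c$ for $\Gamma_i$ *faithful* if $\mu_c(y)=x$ whenever a component of $F_c$ has first column $y$ and last row $x$, both in block $i$. By (EC4), Lemma 5.1 applies to $\Gamma_i$ with $\alpha=\beta$, $\rho=3\beta^{1/3}$ and any faithful bijections.

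Choose faithful bijections for $\Gamma_1$ arbitrarily and take a cyclic decomposition. Obtain $F'_c$ from $F_c$ by adding the edge joining $x$ to $y$ for each triangle $xyc$. We claim that $F'_c$ is a linear forest. Since $F_c$ is balanced, it has equally many links in each direction. So by (EC3), some link has its last row in block 1. A cycle in $F'_c$ would give a cycle in $\Pi_c$ avoiding this row, which is impossible because $\Pi_c$ is a single cycle.

No side of block 1 is free in $F'_c$. So we can define $\mu_c$ for $\Gamma_2$ by mapping the first column of each component of $F'_c$ to its last row. This is faithful, since components of $F_c$ which start and end in block 2 are unchanged. A cyclic decomposition of $\Gamma_2$ now joins the components of each $F'_c$ into a Hamilton cycle and uses all remaining edges of $G$. ∎

*Proof of Theorem 1.2.* Choose $1/n_0\ll\nu\ll\tau,\varepsilon\ll1$. If $G$ is a robust $(\nu,\tau)$-outexpander, apply Theorem 4.3. Otherwise $G$ is $(\varepsilon/20)$-extremal by Lemma 4.4, and the result follows from Proposition 4.5 and Lemma 6.1. ∎
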